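\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4}
\begin{document}

\title{Compact localization at all nonzero energies in random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the persistent localized states (PLS) of uniform random networks, the degenerate states that produce delta peaks in the density of states. At energy $E=0$ they are known to delocalize when the ratio $R$ of edges to vertices lies between about $0.711$ and $1.577$. We prove that this happens at no other energy. For every $R>0$ and every $E\neq0$, including $E=\pm1$ and the golden ratio, the projector on the eigenspace of the infinite network splits into finite blocks, whose mean size is bounded by an absolute constant. In a finite network the eigenspace is spanned, up to an arbitrarily small density of states, by wavefunctions confined to disjoint sets of bounded size. The proof expresses the branching number of the blocks through the return probability of a random continued fraction. We bound this probability with explicit real and $p$-adic currents on the number field generated by $E$.
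\end{abstract}
\maketitle

\section{Introduction}

The density of states (DOS) of a diluted quantum system contains delta peaks, due to wavefunctions that interference confines to small pieces of the system \cite{KE,CCFST}. In a sparse random network there is a peak at every eigenvalue of every finite tree \cite{BGmom}, that is, at every totally real algebraic integer \cite{Salez15}. Kleftogiannis and Amanatidis \cite{KA} examined these states numerically through the inverse participation ratio (IPR) and called them persistent localized states (PLS). At $E=\pm1$ and at the golden ratio they found them on bonds and short chains, and they suggested that the phase at $E=\pm1$ ends at a critical ratio $R$ of edges to vertices.

A delta peak need not be localized in a strong sense, because its small pieces can overlap and percolate. Bauer and Golinelli \cite{BG} showed that the finite clusters of zero modes fail to exhaust the peak at $E=0$ for mean degree $1.4215\ldots<2R<3.1549\ldots$. They identified the two ends of this window as delocalization and relocalization transitions. Similar transitions occur in diluted lattices \cite{Bhola}. For general $E$, Salez \cite{Salez20} proved that the support of the eigenspace of the limiting tree consists of finite pieces. This extends the structure theory of finite trees \cite{Neumaier,Godsil}; see also \cite{BM}. The pieces are coupled by constraints at their common neighbors, and his theorem leaves open whether the coupled pieces percolate. Veprev \cite{Veprev} recently obtained bases of finitely supported eigenfunctions for amenable networks, but the limiting tree is not amenable for $R>1/2$. To our knowledge the percolation question has been answered only at $E=0$, where each piece is a single vertex. At any other peak infinitely many different pieces occur \cite{Salez20}.

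In this paper we answer the question for all $E\ne0$ and all $R$: the pieces never percolate. Thus the PLS of Ref.~\cite{KA} are compactly localized at every nonzero energy and every density, and the transitions of Ref.~\cite{BG} belong to $E=0$ alone. No simulation is used. All decimals in the proof are values of elementary functions.

\section{Network model}

We consider the uniform random network $G(n,m)$ with $m/n\to R>0$, and write $c=2R$. The Hamiltonian $H$ is the adjacency matrix. Let $T$ be the Galton--Watson tree with root $o$ and Poisson offspring of mean $c$. On $T$, an eigenvector is a square-summable solution of $H\psi=E\psi$. Let $P$ be the orthogonal projector on these solutions and let $\mathcal S=\{i:P_{ii}>0\}$ be their support. We use three published facts.

(F1) The network converges locally in probability to $T$, and $H$ is almost surely essentially self-adjoint on $T$. The multiplicity of $E$ in $G(n,m)$, divided by $n$, converges in probability to $\mathbb E P_{oo}$ (see \cite{BL} and \cite[Theorem 1]{Salez20}).

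(F2) Almost surely, every connected component of the subgraph induced by $\mathcal S$ is finite \cite[Theorem 2]{Salez20}.

(F3) The tree $T$ is unimodular. Hence it obeys the mass transport principle, and a property that holds almost surely at the root holds almost surely at every vertex \cite{AL}.

Join $i,j\in\mathcal S$ whenever $P_{ij}\neq0$, and call the resulting connected components \emph{cells}. The cells are the irreducible blocks of $P$, so they do not depend on a choice of basis in the degenerate eigenspace. Our result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $R>0$ and $E\neq0$.}

\emph{(A) Almost surely all cells of $T$ are finite, and the cell $Z(o)$ of the root satisfies}
\begin{equation}
\mathbb E\big[\,|Z(o)|\,;\ o\in\mathcal S\,\big]\le1001 .
\end{equation}

\emph{(B) Fix an integer $L\ge1$. With probability tending to one, $G(n,m)$ contains disjoint sets of at most $L$ vertices such that the eigenvectors supported in one of these sets span a subspace of codimension at most $1001\,n/L$ in the eigenspace at $E$.}
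\medskip

In particular the eigenspace has an orthonormal basis in which all but $1001\,n/L$ states have $\mathrm{IPR}=\sum_i|\psi_i|^4\ge1/L$. We have not optimized the constant.

\section{Localization properties}

In this section we reduce part (A) to a bound on one number. Let $T_i$ be the subtree formed by $i$ and its descendants. Call $i$ \emph{resonant} if $T_i$ has an eigenvector that does not vanish at $i$. Call $i$ \emph{blocked} if it has a resonant child, and \emph{open} otherwise. For open $i$, the \emph{cluster} $C(i)$ consists of $i$ and the descendants joined to it through open vertices. A finite tree is \emph{prime} if it has a nowhere vanishing eigenvector at $E$. This decomposition is a rooted form of the one in Ref.~\cite{Salez20}.

Eigenvectors vanish at blocked vertices. Indeed, let $j$ be a resonant child of $i$, with eigenvector $\chi$ on $T_j$. The restriction of an eigenvector $\psi$ to $T_j$ obeys $(H_{T_j}-E)\psi=-\psi_i\delta_j$. Pairing with $\chi$ gives $\psi_i\chi_j=0$.

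\emph{A vertex $i$ is resonant if and only if it is open and $C(i)$ is finite and prime.} Suppose first that $\psi$ is an eigenvector of $T_i$ with $\psi_i\ne0$, so that $i$ is open. If $\psi$ vanishes at an open vertex $j$, its restrictions below $j$ solve the eigenvalue equation. They vanish at the children of $j$, which are not resonant. The equation at $j$ then forces $\psi$ to vanish at the parent of $j$. Hence $\psi$ vanishes nowhere on $C(i)$. This cluster is finite by (F2), and $\psi$ restricts to an eigenvector of it.

Conversely, an eigenvector of a finite cluster extends to $T_i$. At each blocked child of a cluster vertex we put zero, and we cancel the amplitude of its parent with a multiple of the eigenvector of one resonant child.

Now suppose that $o\in\mathcal S$, which means that $o$ is resonant. Define a set $\mathcal B$ recursively. It contains $C(o)$, and it contains $C(j)$ for every resonant child $j$ of a blocked child of a vertex of $\mathcal B$.

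If $\psi$ is an eigenvector, so is $\psi1_{\mathcal B}$. To see this, note that all outside neighbors of $\mathcal B$ are blocked, so $\psi$ vanishes on them. At such a neighbor the parent and the resonant children lie in $\mathcal B$, and $\psi$ vanishes on the other children. Thus $1_{\mathcal B}$ commutes with $P$, and $Z(o)\subset\mathcal B$.

Put
\begin{equation}
u=c\,\mathbb P(o\text{ resonant}),\qquad x=ce^{-u},\qquad Q=c\,\mathbb E\big[|C(o)|;\,o\text{ resonant}\big].
\end{equation}
We may assume $u>0$, since otherwise $P=0$. Then $E$ is an eigenvalue of a finite tree, and $\mathbb K=\mathbb Q(E)$ is a totally real number field.

The open and the blocked children of a vertex form independent Poisson families, with means $x$ and $c-x$. A blocked vertex has on average $u/(1-e^{-u})$ resonant children. So each vertex of a cluster produces on average $cu$ new clusters. The clusters of $\mathcal B$ therefore form a Galton--Watson process, with mean cluster size $Q/u$ and branching number
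\begin{equation}
B=cQ .
\end{equation}
We shall prove that for $E\ne0$
\begin{equation}\label{goal}
B\le e^{-\delta},\qquad \delta=10^{-3},\qquad Q\le c .
\end{equation}
Then $\mathbb E[|\mathcal B|;o\in\mathcal S]=Q/[c(1-B)]\le1001$, and (A) follows from (F3).

\section{Tree weights}

For a finite rooted tree $F$ whose root has subtrees $F_1,F_2,\dots$, define recursively
\begin{equation}
S(F)=\sum_a g(F_a),\qquad g(F)=\frac1{E-S(F)} .
\end{equation}
Call $F$ \emph{admissible} if no division by zero occurs below the root. The value $g$ at a vertex is the ratio of its amplitude to that of its parent. Hence $F$ is prime exactly when it is admissible and $S(F)=E$.

Give $F$ the weight $W(F)=y^{|F|}/|\mathrm{Aut}F|$, where automorphisms fix the root. For $y=ce^{-x}$ and admissible $F$ we have
\begin{equation}
c\,\mathbb P\big(o\text{ open},\ C(o)\cong F\big)=W(F).
\end{equation}
This follows by induction. The event says that the open children of $o$, a Poisson family of mean $x$, have clusters $F_1,F_2,\dots$. These are not prime, so $o$ is then automatically open.

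Let $\nu(g)$ be the total weight of the admissible nonprime trees with value $g\in\mathbb K\setminus\{0\}$. Let $z=\sum_g\nu(g)$, and let $t$ be the total weight of all admissible trees. Then
\begin{equation}\label{weights}
u=\sum_{F\text{ prime}}W(F),\qquad Q=\sum_{F\text{ prime}}|F|\,W(F),\qquad t=u+z=ye^{z}\le x .
\end{equation}
Since $y=xe^{u-x}=te^{u-t}$, we obtain
\begin{equation}\label{dual}
te^{-t}=xe^{-x},\qquad y\le e^{u-1}.
\end{equation}
The sums $\nu,z,u,Q,t$ also make sense as power series at any smaller $y$. The rootings of an unrooted tree $F$ have total weight $|F|y^{|F|}$ divided by the order of its full automorphism group.

Let $\rho$ be the law of the sum of a Poisson process with intensity $\nu$. The admissible trees with $S(F)=s$ have total weight $t\rho(s)$. Take independent $S_1,S_2,\dots$ with law $\rho$ and run the continued fraction
\begin{equation}
g_0=0,\qquad g_j=\frac1{E-S_j-g_{j-1}},
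\end{equation}
until the first time $\tau$ at which the denominator vanishes. Decomposing a tree along the path from a marked vertex to the root gives
\begin{equation}\label{spine}
u=t\,\mathbb P(\tau=1),\qquad Q=\sum_{j\ge1}t^j\,\mathbb P(\tau=j),\qquad \sum_{F\text{ adm.}}|F|\,W(F)=\sum_{j\ge1}t^j\,\mathbb P(\tau\ge j).
\end{equation}
Our task is to bound the return probability $r=\mathbb P(\tau<\infty)$.

At $E=0$ the only admissible tree is the single vertex. Then $z=0$, $\tau=1$ and $B=cu$, which is the criterion of Ref.~\cite{BG}. For $E\ne0$ the single vertex is not prime, so $z\ge y>0$.

\section{Inversion symmetry}

The chain $g_j$ is not reversible, but it is a symmetric operator followed by the involution $g\mapsto1/g$. This gives a bound of Thomson type, in the spirit of Refs.~\cite{Lyons,GL}. On $\ell^2(\mathbb K)$ define
\begin{equation}
\mathcal E_d(V)=\frac12\sum_g\big[V(g+d)-V(g)\big]^2,\qquad \langle V,\Delta V\rangle=\sum_d\nu(d)\,\mathcal E_d(V),
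\end{equation}
so that $0\le\Delta\le2z$. Call $f\in\ell^2(\mathbb K)$ a \emph{source} if $f(0)=1$ and $f(1/g)=-f(g)$ for $g\neq0$. We claim that every source satisfies
\begin{equation}\label{thomson}
r\le e^{-1/\mathcal R(f)},\qquad \mathcal R(f)=\sup_V\frac{\langle f,V\rangle^2}{\langle V,\Delta V\rangle}+\frac z6\|f\|^2 .
\end{equation}

To prove this, let $(MV)(g)=\sum_{g'}\rho(E-g-g')V(g')$. This self-adjoint operator is convolution by $\rho$ followed by a reflection. Convolution by $\rho$ equals $\exp(\nu*{}-z)$, and convolutions commute. Hence $M^2=e^{-2\Delta}$.

Fix $0<s<1$ and put
\begin{equation}
w(g)=\sum_{j\ge0}s^j\,\mathbb P(g_j=g,\ \tau>j),\qquad v=sMw,\qquad r_s=\mathbb E[s^\tau;\tau<\infty].
\end{equation}
Then $w(0)=1$, $v(0)=r_s$, and $v(g)=w(1/g)$ for $g\ne0$. Consequently $\|w\|^2-\|v\|^2=1-r_s^2$. Also $w+v$ is invariant under inversion, so $\langle f,w+v\rangle=1+r_s$. These two identities read
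\begin{equation}
\langle w,(1-s^2M^2)w\rangle=1-r_s^2,\qquad\langle(1+sM)f,w\rangle=1+r_s .
\end{equation}
The Cauchy--Schwarz inequality, followed by $|M|=e^{-\Delta}$ and $\coth\xi\le1/\xi+\xi/3$, gives
\begin{equation}
\frac{1+r_s}{1-r_s}\le\Big\langle f,\frac{1+sM}{1-sM}f\Big\rangle\le\Big\langle f,\coth\frac\Delta2\,f\Big\rangle\le2\langle f,\Delta^{-1}f\rangle+\frac z3\|f\|^2=2\mathcal R(f).
\end{equation}
Letting $s\to1$ and using $(1-r)/(1+r)\le-\frac12\ln r$ proves Eq.~(\ref{thomson}).

\section{Escape currents}

We now construct sources. A $d$-\emph{step} is a move $g\to g\pm d$. Sending a current $I$ along it means sending $I/2$ along it and $I/2$ along its mirror image $-g\to-g\mp d$. Let $f(g)$ be the outflow minus the inflow at $g$. If the steps and their mirror images are distinct edges, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\langle f,V\rangle^2\le\epsilon\,\mathcal E_d(V),\qquad \epsilon=\sum_{\rm steps}I^2 .
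\end{equation}
We call $\epsilon$ the dissipation. Suppose that a unit current leaves $0$ and that current is conserved in every class $[g]=\{\pm g,\pm1/g\}$. Then $f$ is a source.

We use two kinds of binary trees, in which each label splits its current equally between its two children. A unit current entering the root then dissipates $\sum_{j\ge1}2^{-j}=1$ below it.

\emph{Real trees.} Suppose that $d\ge1$ in some real embedding of $\mathbb K$. A label $\eta>1$ has the children $\eta+d$ and $1/\eta+d$, reached by steps from $\eta$ and from $1/\eta$. The first child exceeds $d+1$ and the second lies in $(d,d+1)$, so a child determines its parent.

If $d>1$ we take the root $d$, which is not a child. If $d=1$ we take any rational root $\eta>1$, and the sum of numerator and denominator increases down the tree. This case is a form of the Calkin--Wilf tree \cite{CW}. In both cases all labels are distinct.

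A label that receives current $I$, at $\eta$ or at $1/\eta$, has $|f|=I/4$ at the four points of its class. So a real tree with unit current contributes $\frac14\sum_{j\ge0}2^{-j}=\frac12$ to $\|f\|^2$.

\emph{$p$-adic trees.} Suppose that $|2d^2|>1$ for some non-archimedean absolute value of $\mathbb K$, so that $|d|>1$. The root is $d$, and $\eta$ has the children $1/\eta\pm d$, reached from $1/\eta$. All labels have $|\eta|=|d|$, so $|1/\eta|<|2d|$. It follows that a child determines its parent and that $\pm d$ are not children. Hence all labels and their negatives are distinct. A label that receives current $I$ has $|f|=I/2$ at four points, so the tree contributes $2$ to $\|f\|^2$.

Every $d\in\mathbb K\setminus\{0\}$ falls, up to sign, into one of four cases. In each we obtain a source $f_d$ made of $d$-steps.

(i) If $d=1$, use $0\to1\to2$ and the real tree at $2$. Then $(\epsilon,\|f_d\|^2)=(3,\frac32)$.

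(ii) If $d>1$ in some embedding, use $0\to d$ and the real tree. This gives $(2,\frac32)$.

(iii) If $|2d^2|>1$ for some non-archimedean absolute value, use $0\to d$ and the $p$-adic tree. This gives $(2,3)$.

(iv) Otherwise $2d^2$ is an algebraic integer with all conjugates in $(0,2)$. Then $2d^2-1$ has norm less than one in absolute value, so $d^2=\frac12$ and $1/d=2d$. Use $0\to d$, then $2d\to3d$, then the tree with root $3d$ and children $1/\eta\pm d$.

In case (iv) the labels are $qd$ with $q$ a ratio of odd integers, and the children of $q$ are $2/q\pm1$. For any such ratio $q'$, exactly one of $q'\pm1$ has $2$-adic valuation one, so parents are unique. The parent of $\pm3$ is $\pm1$, which is its own parent. Hence neither $\pm1$ nor $\pm3$ occurs below the root, and all steps are distinct. This gives $(\epsilon,\|f_d\|^2)=(3,4)$.

Take $f=\sum_d\nu(d)f_d/z$. Equation (\ref{cs}) and convexity bound $\mathcal R(f)$ by the largest value of $\epsilon/z+z\|f_d\|^2/6$. Therefore
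\begin{equation}\label{general}
r\le e^{-h(z)},\qquad h(z)=\frac z{3+\alpha z^2},
\end{equation}
with $\alpha=\frac23$ in general. If $\mathbb K=\mathbb Q$, case (iv) is absent, and for $z\le1$ we may take $\alpha=\frac14$.

\section{Branching number}

We first show that $t\le1$. Otherwise the power series $t$ equals one at some smaller $y$, strictly inside its disc of convergence. At that point $r<1$ by Eq.~(\ref{general}), so the last sum in Eq.~(\ref{spine}) diverges. But this sum is $y\,dt/dy$, which is finite.

By Eq.~(\ref{dual}), either $x=t$ or $t<1<x$. In the second case the logarithmic mean of $x$ and $t$ is one, and it exceeds their geometric mean. So $xt\le1$ in both cases.

Prime trees have at least two vertices, so $2u\le Q$. Equation (\ref{spine}) gives $Q\le t^2r+(1-t)u$, and hence $Q\le2t^2r/(1+t)\le t^{3/2}r$. In particular $Q\le t\le x\le c$ and $u\le\frac12$. Put
\begin{equation}
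k=-\ln t,\qquad\Lambda=-\ln r+k/2 .
\end{equation}
Since $B=xe^uQ\le e^uQ/t$, we have
\begin{equation}\label{master}
Q\le e^{-\Lambda},\qquad B\le e^{u-\Lambda}.
\end{equation}
On $[0,1]$ we have $0\le h'\le\frac13$, and $z=t-u\ge1-u-k$. Equation (\ref{general}) thus gives
\begin{equation}\label{lambda}
\Lambda\ge h(1-u)+k/6 .
\end{equation}

This settles every $E\ne0,\pm1$. For these energies a prime tree has at least three vertices, so $u\le\frac13$ and $Q\le e^{-h(2/3)}<0.82$.

There are three trees with three or four vertices. The three-vertex path has $E^2=2$ and weight $3y^3/2$. The four-vertex path has the golden-ratio energies and weight $2y^4$. The star has $E^2=3$ and weight $2y^4/3$. At most one of them is prime at $E$, so
\begin{equation}
5u-Q=\sum_{F\text{ prime}}(5-|F|)\,W(F)\le3y^3\le3e^{3u-3}.
\end{equation}
The function $5u-3e^{3u-3}$ increases on $[0,\frac13]$ and exceeds $0.83$ at $u=0.225$. Hence $u<0.225$. Then $\Lambda\ge h(0.775)>0.227$ and $B<e^{-0.002}$, which proves Eq.~(\ref{goal}).

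\section{The peaks at $E=\pm1$}

At $E=\pm1$ a single bond is prime, $u$ is larger, and Eq.~(\ref{lambda}) is not enough. Trees are bipartite, so we may take $E=1$. Then $\mathbb K=\mathbb Q$ and $\alpha=\frac14$. We gain from the weight
\begin{equation}
b=z-\nu(1)-\nu(-1),\qquad\theta=b/z,
\end{equation}
of the values other than $\pm1$. We derive three estimates and then combine them.

\subsection{Small prime trees}

The only prime trees with at most eight vertices are the bond and the double star, which consists of two adjacent vertices carrying two leaves each. To see this, note that at $E=1$ a leaf has the same amplitude as its neighbor, and that no star larger than the bond is prime. Deleting the leaves of any other prime tree leaves a trunk with at least two ends.

An end with $j$ leaves has $(1-j)\psi_{\rm end}=\psi_{\rm next}\ne0$, so $j\ge2$. With at most eight vertices the trunk is therefore a path of two, three or four vertices. Let $j_1,j_2$ be the numbers of leaves at its ends.

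For two vertices we need $(j_1-1)(j_2-1)=1$, which is the double star. For three, the middle vertex must carry $1+1/(j_1-1)+1/(j_2-1)>1$ leaves, which requires at least nine vertices. For four, the leaf numbers are $2,0,0,2$. The trunk amplitudes are then $1,-1,-2,-1$, and the equation at the last vertex fails.

The two prime trees have weights $y^2$ and $3y^6/4$. Hence $9u-Q\le7y^2+9y^6/4$, and Eqs.~(\ref{dual}) and (\ref{master}) give
\begin{equation}\label{G}
G(u):=9u-7e^{2u-2}-\tfrac94e^{6u-6}\le e^{-\Lambda}.
\end{equation}
On $[0,\frac12]$ we have $G'>3$.

\subsection{Weight of the other values}

We claim that
\begin{equation}\label{b}
b\ge0.103\,(y/0.467)^4\qquad\text{for }y\ge0.467 .
\end{equation}
Admissible nonprime trees with at most three vertices have values $\pm1$. So $b$ is a power series in $y$ with nonnegative coefficients that starts at order four, and it suffices to treat $y=0.467$.

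Put $p_j=y^{j+1}/j!$ and $\phi(s)=1/(1-s)$. Then $p_0=0.467$, $p_1>0.218$, $p_2>0.0509$, $\sum_{j\ge3}p_j>0.0089$ and $\sum_{j\ge0}p_j>0.7449$. Define
\begin{equation}
\ell(\infty)=0,\qquad\ell(1)=\tfrac12,\qquad\ell(-1)=\tfrac32,\qquad\ell(2)=\tfrac52,\qquad\ell(g)=3\ \text{ otherwise}.
\end{equation}
For every rational $g\ne0$,
\begin{equation}\label{sub}
\ell(g)\le1_{g\ne\pm1}+\sum_{j\ge0}p_j\,\ell\big(\phi(g+j)\big).
\end{equation}
Indeed, the right side has the following lower bounds:
\begin{equation}
\begin{array}{ll}
g=1:&\frac32p_1+3\sum_{j\ge2}p_j>0.50,\\[2pt]
g=-1:&3p_0+\frac12p_1>1.50,\\[2pt]
g=2:&1+\frac32p_0+3\sum_{j\ge1}p_j>2.53,\\[2pt]
g=-2,-3,\dots:&1+3(p_0+p_1)>3.05,\\[2pt]
\text{all other }g:&1+3\sum_{j\ge0}p_j-\frac12p_0>3.001 .
\end{array}
\end{equation}
In the last line $g+j$ avoids $0,1,2$, and it equals $\frac12$ for at most one $j$.

Let $\nu'$ be $\nu$ with the single-vertex tree removed. Count only the trees whose root has $j$ leaf children and at most one other child. Together with Eq.~(\ref{sub}), this gives
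\begin{align}
\sum_g\nu'(g)\ell(g)&\ge\sum_{j\ge2}p_j\ell(\phi(j))+\sum_g\nu'(g)\sum_{j\ge0}p_j\ell(\phi(g+j))\nonumber\\
&\ge\tfrac32p_2+3\sum_{j\ge3}p_j+\sum_g\nu'(g)\ell(g)-b .
\end{align}
Hence $b\ge\frac32p_2+3\sum_{j\ge3}p_j>0.103$, which proves Eq.~(\ref{b}).

\subsection{Combined currents}

For $0<\theta\le0.4$ and $z^2\le0.6$ we claim that
\begin{equation}\label{Gamma}
r\le e^{-z/\Gamma(\theta)},\qquad\Gamma(\theta)=\frac{3-11\theta+\frac{23}2\theta^2}{1-\theta}+\frac{17}4\theta+\frac{2+(1+\theta)^2}{20}.
\end{equation}
Fix a positive rational $d\ne1$. It belongs to case (ii) if $d>1$, and to case (iii) if $d<1$. Send the following currents.

\emph{Along $d$-steps:} $\frac32\theta$ on $0\to d$, $\theta$ on $1\to1+d$, and $\theta$ into the real or $p$-adic tree with root $d$.

\emph{Along unit steps:} $1-\frac32\theta$ on $0\to1$, $1-\frac52\theta$ on $1\to2$, and $1-\frac52\theta$, $\frac12\theta$, $\theta$ into the real trees rooted at the classes $[2]$, $[d]$, $[1+d]$ respectively.

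Current is conserved in every class, so we obtain a source $\tilde f_d$. No step of a tree has an endpoint $0$. In a real tree no step starts at $1$, and in a $p$-adic tree no endpoint has absolute value one. So the tree steps differ from the four explicit steps, and the $d$-steps dissipate $\frac{17}4\theta^2$.

The three unit-step trees may overlap, in which case their currents add. Two such trees with different roots are disjoint or nested, because parents are unique. The inner product of their unit currents is thus at most $\frac12$. Since $[1+d]$ differs from both $[2]$ and $[d]$, the unit steps dissipate at most
\begin{equation}
(1-\tfrac32\theta)^2+(1-\tfrac52\theta)^2+(1-2\theta)^2+\theta^2+\theta(1-2\theta)=3-11\theta+\tfrac{23}2\theta^2 .
\end{equation}
Away from $0$, the triangle inequality bounds the norm of $\tilde f_d$ by $(1-\theta)/\sqrt2+\sqrt2\,\theta$. Hence $\|\tilde f_d\|^2\le1+(1+\theta)^2/2$.

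Now take $f=\sum_{d\ne\pm1}\nu(d)\tilde f_{|d|}/b$. In $\Delta$ the unit steps have weight $(1-\theta)z$, and the other steps have total weight $\theta z$. Equation (\ref{cs}) and the Cauchy--Schwarz inequality give
\begin{equation}
\mathcal R(f)\le\frac{3-11\theta+\frac{23}2\theta^2}{(1-\theta)z}+\frac{17\theta^2}{4\theta z}+\frac z6\Big[1+\frac{(1+\theta)^2}2\Big]\le\frac{\Gamma(\theta)}z .
\end{equation}
This proves Eq.~(\ref{Gamma}).

The function $\Gamma$ is convex, with $\Gamma(0.135)<2.74$, $\Gamma(0.15)<2.70$ and $\Gamma(0.4)<2.64$. Whenever $\Gamma(\theta)\le K$, the bound $z\ge1-u-k$ gives
\begin{equation}\label{K}
\Lambda\ge\frac{1-u}K+\Big(\frac12-\frac1K\Big)k .
\end{equation}

\subsection{Absence of percolation}

Suppose that $B>e^{-\delta}$, so that $\Lambda<u+\delta$ by Eq.~(\ref{master}). We reach a contradiction in four steps, using the identity $\ln y=u-1-(e^{-k}-1+k)$.

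First, Eqs.~(\ref{lambda}) and (\ref{G}) give $G(u)\le e^{-h(1-u)}$. The left side increases faster than the right side, and $G(0.274)>0.798>0.794>e^{-h(0.726)}$. Hence $u<0.274$.

Second, the function $u+\delta-h(1-u)$ has slope between $1$ and $\frac43$. It is negative at $u=0.24$, since $h(0.76)>0.2416$. By Eq.~(\ref{lambda}) it exceeds $k/6$ at the actual value of $u$. So $u>0.24+k/8$ and $k<0.272$. On this range $e^{-k}-1+k\le k/8$, by convexity and a check at the endpoint. Thus $y>e^{-0.76}>0.467$ and $z<0.76$. From Eq.~(\ref{b}) and $\nu(1)\ge y$ we get $0.135\le\theta\le0.4$.

Third, Eq.~(\ref{K}) now holds with $K=2.75$. It gives $u>0.265+k/10$, so $k<0.1$. Then $e^{-k}-1+k\le k/10$, whence $y>e^{-0.735}>0.479$ and $z<0.735$. Equation (\ref{b}) gives $b>0.113$ and $\theta>0.15$.

Fourth, Eq.~(\ref{K}) now holds with $K=2.7$, so $\Lambda\ge(1-u)/2.7$. Together with $\Lambda<u+\delta$ this gives $u>0.269$. Together with Eq.~(\ref{G}) it gives $G(u)\le e^{-(1-u)/2.7}$, which fails for all $u\ge0.269$ because
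\begin{equation}
G(0.269)>0.770>0.763>e^{-0.731/2.7}.
\end{equation}
This contradiction proves Eq.~(\ref{goal}) at $E=\pm1$ and completes the proof of part (A).

\section{Finite networks}

We now deduce part (B). In any locally finite graph, consider the projector on the eigenvectors at $E$ that are supported within distance $a$ of a vertex $i$. Let $Z_a(i)$ be its irreducible block containing $i$, with $Z_a(i)=\{i\}$ if all these eigenvectors vanish at $i$. On $T$, put also $Z(i)=\{i\}$ for $i\notin\mathcal S$. The restriction of an eigenvector to a cell is an eigenvector. Hence $Z_a(i)=Z(i)$ on $T$ as soon as the ball contains the finite set $Z(i)$.

Call a set $Z$ \emph{good} if $|Z|\le L$ and $Z_a(i)=Z$ for every $i\in Z$. Good sets are disjoint. Let $N(Z)$ be the dimension of the space of eigenvectors supported in $Z$. The sum of $N(Z)$ over the good sets of $G(n,m)$ is a sum over vertices of a bounded local function. By (F1), in probability,
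\begin{equation}
\frac1n\sum_{Z\text{ good}}N(Z)\longrightarrow\mathbb E\Big[\frac{N(Z_a(o))}{|Z_a(o)|};\ Z_a(o)\text{ good}\Big].
\end{equation}
As $a\to\infty$ the right side tends to
\begin{equation}
\mathbb E\Big[\frac{N(Z(o))}{|Z(o)|};\ |Z(o)|\le L\Big]=\mathbb E\big[P_{oo};\ |Z(o)|\le L\big]\ge\mathbb EP_{oo}-\frac{1001}{L+1}.
\end{equation}
The equality is mass transport within a cell, on which $P$ has trace $N$. The inequality is Markov's inequality applied to part (A). By (F1) the full eigenspace has dimension $n\,\mathbb EP_{oo}+o(n)$. Fixing $a$ large enough proves part (B).

\section{Summary and Conclusions}

We have proved that the PLS of uniform random networks are compactly localized at every nonzero energy and every ratio $R$. The projector on each such peak splits into finite cells, with a bound on their mean size that depends on neither $E$ nor $R$. This strengthens the numerical picture of Ref.~\cite{KA} and the finiteness theorem of Ref.~\cite{Salez20}. The peaks at $E=\pm1$ are present at every fixed $R$ \cite{BGmom}, and we find that they undergo no delocalization transition either.

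The band center is exceptional for a simple reason. At $E=0$ a leaf is itself resonant, and the continued fraction stops at its first step. At any other energy a leaf shifts the continued fraction by $1/E$, and the chain then escapes through the number field often enough to keep the branching number below one.

Our result concerns the eigenspace at a fixed energy, and it makes no statement about the continuous part of the DOS. In a finite network it leaves an arbitrarily small density of states uncontrolled. Whether every state in a nonzero peak of $G(n,m)$ decomposes into small cells is not decided here.

\end{document}
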